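\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Thin monodromy in $\mathrm{Sp}(6)$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajpai, Dona and Nitsche proved that $17$ maximally unipotent hypergeometric groups in $\Sp(6)$ are thin and split as free or amalgamated products. They used a separate computer certificate for each group. We give one short proof for all $17$ groups, with no computer and no matrix calculations. It reduces ping pong to the non-negativity of the coefficients of three explicit power series.

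The same argument shows that the monodromy group of the Dwork family in $\Sp(n)$ is thin for every even $n\geq4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

To parameters $\alpha,\beta\in\mathbb{C}^n$ one attaches the \textit{hypergeometric equation}
\[
\Big[\xi\prod_{j=1}^n(\theta+\alpha_j)-\prod_{j=1}^n(\theta+\beta_j-1)\Big]u(\xi)=0,\qquad \theta=\xi\frac{d}{d\xi}.
\]
Analytic continuation of its solutions around $0$, $1$ and $\infty$ produces a subgroup of $\mathrm{GL}_n(\mathbb{C})$, known as a \textit{hypergeometric group}. Suppose that the polynomials
\[
f(x)=\prod_{j=1}^n(x-e^{2\pi i\alpha_j}),\qquad g(x)=\prod_{j=1}^n(x-e^{2\pi i\beta_j})
\]
are coprime. By a theorem of Levelt \cite[Thm.~3.5]{BH}, the group is then conjugate to $\Gamma(f,g)=\langle A,B\rangle$, where $A$ and $B$ are the companion matrices of $f$ and $g$.

\begin{defn}
Let $f,g\in\Z[x]$ have constant terms $\pm1$, and let $\mathrm{G}$ be the Zariski closure of $\Gamma(f,g)$. One says that $\Gamma(f,g)$ is thin when the index $[\mathrm{G}(\Z):\Gamma(f,g)]$ is infinite, and arithmetic otherwise.
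\end{defn}

Sarnak \cite{Sa14} asked which hypergeometric groups are thin. Our subject is the symplectic \textit{maximally unipotent} case, where $n$ is even and $f=(x-1)^n$. If $g$ is a product of cyclotomic polynomials and $g(1)\neq0$, then $\mathrm{G}=\Sp_\Omega$ for a non-degenerate integral symplectic form $\Omega$, by Beukers and Heckman \cite[Thm.~6.5]{BH}.

For $n=4$ there are $14$ such groups. Seven are thin by Brav and Thomas \cite{BT}, and the other seven are arithmetic \cite{SV,S15}. For $n=6$ there are $40$. Bajpai, Dona and Nitsche \cite{BDN} showed that $17$ of them are thin, and the other $23$ are arithmetic \cite{bdss,BDN22}. The aim of this article is a simple proof of the theorem on these $17$ groups.

\subsection{Methods}
Like \cite{BT,BDN}, we play ping pong with $B$ and the transvection $T=BA^{-1}$ on convex cones, and we use an involution that reverses both generators. This framework is due to Brav and Thomas. In \cite{BDN} the cones are found by a computer search, one group at a time, and a program checks the required inclusions.

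The new ingredient here is the choice of cones. We realize $-B$ as multiplication by $x$ on a quotient of $\R[x^{\pm1}]$, which is a standard model (cf.~\cite{SV}). Our cones are spanned by $n/2$ explicit polynomials, multiplied by characters of $\mathrm{SU}(2)$. The Clebsch--Gordan rule then handles all powers of $B$ at once. What remains is to see that certain power series, three of them when $n=6$, have non-negative coefficients. For $14$ groups this follows from the positivity of the Fej\'er kernel, and for the other three it can be read off from $g$. Apart from Levelt's theorem and the description of the Zariski closure quoted above, we use only textbook algebra.

\subsection{Results}
We prove the main theorem of \cite{BDN} in full.

\begin{thm}[Bajpai--Dona--Nitsche]\label{thm:main}
Let $f=(x-1)^6$, and let $g$ be one of the $17$ polynomials in Table~\ref{tab:thin}. Then $\Gamma(f,g)$ is thin, and
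\[
\Gamma(f,g)\cong
\begin{cases}
\Z\ast\Z&\text{in cases A-1 to A-14},\\
(\Z\times\Z/2\Z)\ast_{\Z/2\Z}\Z/12\Z&\text{in case A-31},\\
\Z\ast\Z/7\Z&\text{in case A-37},\\
\Z\ast\Z/9\Z&\text{in case A-38}.
\end{cases}
\]
\end{thm}

\begin{rmk}
Singh and Singh \cite{SS} gave another proof for A-1 to A-6 and A-10. They use simplicial cones, selected for each group with the help of a computer, and they check the signs of the entries of families of $6\times6$ matrices. For the remaining ten groups we know of no earlier proof other than that of \cite{BDN}.
\end{rmk}

The construction works equally well in any even degree, and it gives the following further result.

\begin{thm}\label{thm:family}
Let $n\geq2$ be even and let $N\geq n$ be an integer. Let $\alpha=(0,\ldots,0)$, and let $\beta$ consist of the numbers $\frac{N\pm1}{2N},\frac{N\pm3}{2N},\ldots,\frac{N\pm(n-1)}{2N}$. Then $\Gamma(f,g)$ is isomorphic to $\Z\ast\Z/N\Z$ for odd $N$, and to $(\Z\times\Z/2\Z)\ast_{\Z/2\Z}\Z/2N\Z$ for even $N$.
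\end{thm}

\begin{cor}\label{cor:dwork}
For every even $n\geq4$, the monodromy group of the Dwork family, given by $\alpha=(0,\ldots,0)$ and $\beta=\big(\frac1{n+1},\ldots,\frac n{n+1}\big)$, is thin and isomorphic to $\Z\ast\Z/(n+1)\Z$.
\end{cor}

\begin{rmk}
For $n=4$, Theorem~\ref{thm:family} is due to Filip and Fougeron \cite{FF}, who also prove discreteness. Corollary~\ref{cor:dwork} was known for $n=4$ \cite{BT} and $n=6$ \cite{BDN}. Thinness for all $n$ is recorded as a conjecture in \cite[Example~1]{BDN}, with a reference to \cite[Sect.~3.5]{Sa14}. As far as we know, the cases $n\geq8$ are new.
\end{rmk}

\section{Table of the thin maximally unipotent \texorpdfstring{$\Sp(6)$}{Sp(6)} groups}\label{se:table}

From now on $n=2m$ and $f=(x-1)^n$. We write the entries of $\beta$ as $\frac12\pm\frac{\varphi_j}{2\pi}$, with $\varphi_1,\ldots,\varphi_m\in[0,\pi)$. Equivalently, $g(-t)=g_1(t)\cdots g_m(t)$, where
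\[
g_j(t)=1-2t\cos\varphi_j+t^2=(1+t)^2-d_jt,\qquad d_j=2+2\cos\varphi_j>0.
\]
Table~\ref{tab:thin} lists the groups of Theorem~\ref{thm:main} with their labels from \cite{bdss,BDN}. Here $\Phi_k$ is the $k$-th cyclotomic polynomial.

\begin{table}[ht]
\caption{The $17$ groups and their angles}\label{tab:thin}
\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Label&$g$&$(\varphi_1,\varphi_2,\varphi_3)/\pi$&Label&$g$&$(\varphi_1,\varphi_2,\varphi_3)/\pi$\\\hline\hline
A-1&$\Phi_2^6$&$(0,0,0)$&A-2&$\Phi_2^4\Phi_3$&$(0,0,\frac13)$\\\hline
A-3&$\Phi_2^4\Phi_4$&$(0,0,\frac12)$&A-4&$\Phi_2^4\Phi_6$&$(0,0,\frac23)$\\\hline
A-5&$\Phi_2^2\Phi_3^2$&$(0,\frac13,\frac13)$&A-6&$\Phi_2^2\Phi_3\Phi_4$&$(0,\frac13,\frac12)$\\\hline
A-7&$\Phi_2^2\Phi_3\Phi_6$&$(0,\frac13,\frac23)$&A-8&$\Phi_2^2\Phi_4^2$&$(0,\frac12,\frac12)$\\\hline
A-9&$\Phi_2^2\Phi_4\Phi_6$&$(0,\frac12,\frac23)$&A-10&$\Phi_2^2\Phi_5$&$(0,\frac15,\frac35)$\\\hline
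A-11&$\Phi_2^2\Phi_6^2$&$(0,\frac23,\frac23)$&A-12&$\Phi_2^2\Phi_8$&$(0,\frac14,\frac34)$\\\hline
A-13&$\Phi_2^2\Phi_{10}$&$(0,\frac25,\frac45)$&A-14&$\Phi_2^2\Phi_{12}$&$(0,\frac16,\frac56)$\\\hline
A-31&$\Phi_4\Phi_{12}$&$(\frac16,\frac12,\frac56)$&A-37&$\Phi_7$&$(\frac17,\frac37,\frac57)$\\\hline
A-38&$\Phi_9$&$(\frac19,\frac59,\frac79)$&&&\\\hline
\end{tabular}
\end{table}

\section{Ping pong: a positivity criterion}\label{se:method}

Fix $N\in\{2,3,\ldots\}\cup\{\infty\}$. For $N=\infty$, we read $\pi/N$ as $0$ and $\Z/N\Z$ as $\Z$. For $P\in\R[[t]]$, write $P\succeq0$ if the coefficient of $t^k$ is non-negative for every $k<N$. This property is preserved by sums and products. For $2\leq i\leq j\leq m$, put
\begin{equation}\label{eq:P}
P_{ij}(t)=\frac{t\,(1+t)^{2j-2i}\,\big((1+t)^{2i-2}-g_1\cdots g_{i-1}\big)}{g_1\cdots g_j}.
\end{equation}
This section proves the following criterion for $\Gamma=\Gamma(f,g)$.

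\begin{thm}\label{thm:criterion}
Assume that
\begin{itemize}
\item[(H1)] $\varphi_1=\pi/N$, and $g(-t)$ divides $1+t^N$ if $N$ is finite;
\item[(H2)] $P_{ij}\succeq0$ for all $2\leq i\leq j\leq m$.
\end{itemize}
Then $\Gamma\cong\Z\ast\Z/N\Z$ if $N$ is odd or infinite, and $\Gamma\cong(\Z\times\Z/2\Z)\ast_{\Z/2\Z}\Z/2N\Z$ if $N$ is even. If moreover $n\geq4$ and $g$ is a product of cyclotomic polynomials, then $\Gamma$ is thin.
\end{thm}

\subsection{Ping pong}\label{se:pingpong}
Let $\mathrm{P}\Gamma$ be the image of $\Gamma=\langle T,B\rangle$ modulo $\pm I$. For finite $N$, (H1) gives $B^N=(-1)^{N+1}I$. So in all cases there is a surjection
\begin{equation}\label{eq:surj}
\Z\ast\Z/N\Z\longrightarrow\mathrm{P}\Gamma
\end{equation}
that sends the two generators to $T$ and $B$. We first explain why it suffices to prove that \eqref{eq:surj} is injective.

If $N$ is odd or infinite, then \eqref{eq:surj} factors through $\Gamma$, and so $\Gamma\cong\Z\ast\Z/N\Z$. If $N$ is even, the amalgam in the theorem is $\langle a,b\mid b^{2N},[a,b^N]\rangle$, and it maps onto $\Gamma$ by $a\mapsto T$, $b\mapsto B$. The kernel lies in $\{1,b^N\}$ by the injectivity of \eqref{eq:surj}, and it is trivial because $B^N=-I$.

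As for thinness, abelian subgroups of $\Z\ast\Z/N\Z$ are cyclic by the Kurosh subgroup theorem, so $\Gamma$ contains no copy of $\Z^2$. For $n\geq4$, however, the transvections along two independent $\Omega$-orthogonal integer vectors generate a copy of $\Z^2$ in $\Sp_\Omega(\Z)$. Hence every subgroup of finite index contains a copy of $\Z^2$, and $\Gamma$ has infinite index.

\medskip
To prove injectivity, we work in the ring
\[
R=\R[y^{\pm1}]/(g(-y^2)),\qquad\text{with}\qquad x=y^2,\quad z=x+2+x^{-1},\quad v=z^m.
\]
Since $g_j(x)=x(z-d_j)$, the defining relation of $R$ can be written as
\begin{equation}\label{eq:relation}
(z-d_1)\cdots(z-d_m)=0.
\end{equation}
Thus $y\mapsto y^{-1}$ induces an involution $p\mapsto\bar p$ of $R$. The even powers of $y$ span the subring $V=\R[x^{\pm1}]/(g(-x))$, in which any $n$ consecutive powers of $x$ form a basis. For $p\in V$, let $\ell(p)$ be the coefficient of $x^m$ in the basis $x^{1-m},\ldots,x^m$. By \eqref{eq:relation} we have $\ell(x^{-m})=-1$, and therefore
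\[
\ell(\bar p)=-\ell(p).
\]
In particular, $\ell$ vanishes on every element of $V$ that is fixed by the involution, such as $v$.

Identify $\R^n$ with $V$ through the basis $(-x)^{-m},\ldots,(-x)^{m-1}$. Then $B$ is multiplication by $-x$. The matrix $A$ agrees with $B$ except on the last basis vector, which it sends to
\[
(-x)^m-(-x)^{-m}f(-x)=(-1)^m(x^m-v).
\]
Hence $AB^{-1}p=p-\ell(p)v$, and $v\neq0$ because $A\neq B$. As $\ell(v)=0$, we get
\[
B^kp=(-x)^kp,\qquad T^ap=p+a\,\ell(p)\,v\qquad(k,a\in\Z).
\]

In Sections~\ref{se:cones} and~\ref{se:verify} we produce convex cones $X,Y\subseteq V$ with three properties:
\begin{enumerate}
\item\label{it:v} $v\in X$ and $\overline X=X$;
\item\label{it:B} $x^kX\subseteq Y$ for $0<k<N$;
\item\label{it:T} every non-zero $p\in Y$ satisfies $\ell(p)>0$ and $\ell(p)v\pm p\in X$, for both signs.
\end{enumerate}
Given such cones, put
\[
X^*=(X\cup-X)\setminus\{0\},\qquad Y^*=(Y\cup-Y\cup\overline Y\cup-\overline Y)\setminus\{0\}.
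\]
By \eqref{it:v} and \eqref{it:B}, we have $B^kX^*\subseteq Y^*$ for $0<|k|<N$. By \eqref{it:v} and \eqref{it:T}, every $p\in Y^*$ satisfies $\ell(p)\neq0$ and $|\ell(p)|v\pm p\in X$. So if $a\neq0$ and $\varepsilon$ is the sign of $a\ell(p)$, then
\[
\varepsilon T^ap=(|a|-1)\,|\ell(p)|\,v+\big(|\ell(p)|\,v+\varepsilon p\big)\in X.
\]
Thus $T^aY^*\subseteq X^*$ for all $a\neq0$.

A non-trivial element of $\Z\ast\Z/N\Z$ is sent by \eqref{eq:surj} either to a non-zero power of $T$, which is not $\pm I$, or to a product
\[
W=T^{a_r}B^{k_r}\cdots T^{a_1}B^{k_1}T^{a_0},\qquad r\geq1,\quad 0<|k_i|<N,\quad a_1,\ldots,a_{r-1}\neq0.
\]
Starting from $T^{a_0}v=v\in X^*$ and using the two inclusions alternately, we find $T^{-a_r}Wv\in Y^*$. Since $\ell\circ T=\ell$, it follows that $\ell(Wv)\neq0$. But $\ell(v)=0$, so $W\neq\pm I$. Hence \eqref{eq:surj} is injective.

\subsection{Construction of the cones}\label{se:cones}
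Put $q_0=0$ and
\[
q_j=z^{j-1}(z-d_{j+1})\cdots(z-d_m)\qquad(1\leq j\leq m).
\]
For $1\leq j\leq m$ we have
\begin{equation}\label{eq:q}
(z-d_j)q_j=zq_{j-1},\qquad v=d_1q_1+\cdots+d_mq_m,\qquad \ell(xq_j)=1.
\end{equation}
The first identity is \eqref{eq:relation} for $j=1$ and is immediate for $j>1$. Summing it over $j$ gives the second. The third holds because $q_j$ is monic of degree $m-1$ in $z$.

Consider also the characters of $\mathrm{SU}(2)$,
\[
[r]=y^{r-1}+y^{r-3}+\cdots+y^{1-r}\in R\qquad(r\geq1),\qquad [0]=0.
\]
Note that $[2]^2=z$. Among the elements
\[
[r]\,q_j\qquad(0<r<2N,\ 1\leq j\leq m),
\]
let those with $r$ odd generate the convex cone $C\subseteq V$, and let those with $r$ even generate the convex cone $D\subseteq yV$. Here a cone consists of all finite non-negative combinations of its generators. The involution fixes $C$ and $D$ pointwise. We define
\[
X=C+yD+y^{-1}D,\qquad Y=\sum_{0<k<N}x^kX.
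\]
Since $v\in C$ by \eqref{eq:q}, properties \eqref{it:v} and \eqref{it:B} hold.

\begin{rmk}
The rays $(0,-1,4,-6,4,-1)$ and $(1,-5,10,-10,5,-1)$ recur throughout the certificates of \cite[Sect.~4]{BDN}, and they suggested this construction. In our model they are $-q_3$ and $-y^{-1}[2]q_3$.
\end{rmk}

\subsection{Verification}\label{se:verify}
Property \eqref{it:T} rests on two lemmas. The first is the Clebsch--Gordan rule, together with its usual truncation at a root of unity.

\begin{lem}\label{le:CG}
If $0<r,s<2N$, then $[r][s]$ is a non-empty sum of elements $[r']$ with $0<r'<2N$ and $r'\equiv r+s-1\pmod2$. If $N$ is finite, then $[2N]=0$.
\end{lem}

\begin{proof}
We have the identity of Laurent polynomials
\[
[r][s]=[r+s-1]+[r+s-3]+\cdots+[\,|r-s|+1\,],
\]
which settles the case $N=\infty$. For finite $N$, (H1) shows that $y^{2N}=-1$ and $g(-1)\neq0$, so $y-y^{-1}$ is a unit of $R$. From $(y-y^{-1})[r]=y^r-y^{-r}$ we get $[2N-r]=[r]$ for $0\leq r\leq2N$. Hence $[2N]=0$. Moreover, we may assume $r,s\leq N$ without changing parities, and then $r+s-1<2N$.
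\end{proof}

\begin{lem}\label{le:key}
Every generator $u=[2k]q_j$ of $D$ satisfies
\begin{equation}\label{eq:key}
\ell(yu)>0\qquad\text{and}\qquad \ell(yu)\,v-[2]u\in C.
\end{equation}
\end{lem}

\begin{proof}
We compute generating series in $k$. Define formal power series in $t$ by
\[
\tau=\frac{t}{(1+t)^2},\qquad F_j=\frac1{1-d_j\tau}=\frac{(1+t)^2}{g_j},\qquad S_j=\tau F_1\cdots F_j,\qquad Q_j=\frac{q_j}{1-z\tau}.
\]
The first three have real coefficients, and $Q_j$ has coefficients in $V$. In this notation, \eqref{eq:P} reads $P_{ij}=S_j-\tau F_i\cdots F_j$. Since $[2k]=[2](x^{k-1}+x^{k-3}+\cdots+x^{1-k})$, we have
\begin{equation}\label{eq:gen}
\sum_{k\geq1}[2k]q_j\,t^k=\frac{[2]\,q_j\,t}{(1-xt)(1-x^{-1}t)}=[2]\,\tau Q_j.
\end{equation}
By the first identity in \eqref{eq:q},
\[
(1-d_j\tau)\,zQ_j=d_j(1-z\tau)Q_j+(z-d_j)Q_j=d_jq_j+zQ_{j-1}.
\]
Induction on $j$, starting from $Q_0=0$, gives
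\begin{equation}\label{eq:zQ}
zQ_j=\sum_{i=1}^jd_i\,F_i\cdots F_j\,q_i.
\end{equation}
Now use $Q_j=q_j+\tau zQ_j$, together with $\ell(xq_i)=1$ and $d_i\tau F_i=F_i-1$. This yields
\[
\ell(xQ_j)=1+\sum_{i=1}^j(F_i-1)F_{i+1}\cdots F_j=F_1\cdots F_j.
\]
We also have $y[2]=1+x$ and $\ell(Q_j)=0$. So \eqref{eq:gen}, \eqref{eq:zQ} and $v=\sum d_iq_i$ give
\begin{align}
\sum_{k\geq1}\ell(y[2k]q_j)\,t^k&=S_j,\label{eq:first}\\
\sum_{k\geq1}\Big(\ell(y[2k]q_j)\,v-[2][2k]q_j\Big)t^k&=S_jv-\tau zQ_j=\sum_{i=2}^{j}d_iP_{ij}\,q_i+\sum_{i=j+1}^{m}d_iS_j\,q_i.\label{eq:second}
\end{align}

Let $0<k<N$. The coefficient of $t^k$ in $S_1=t/g_1$ is $\sin(k\pi/N)/\sin(\pi/N)$, or $k$ if $N=\infty$, so it is positive. For $j\geq2$, we have $P_{2j}=d_1\tau S_j$, and (H2) gives
\[
S_j-S_{j-1}=d_j\tau S_j=\frac{d_j}{d_1}P_{2j}\succeq0.
\]
Hence the coefficient of $t^k$ in \eqref{eq:first} is positive for every $j$. By this and (H2), the coefficient of $t^k$ in \eqref{eq:second} is a non-negative combination of the $q_i$, and so it lies in $C$.
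\end{proof}

\begin{proof}[Proof of property \eqref{it:T}]
The cone $Y$ is generated by vectors
\[
p=y^sw,\qquad\text{where } w=[r]q_j,\quad 0<r,s<2N,\quad r+s\text{ is odd}.
\]
By linearity it suffices to treat these. Put $u=[s]w$. By Lemma~\ref{le:CG}, both $[s-1]w$ and $[s+1]w$ lie in $C$, and $u$ is a non-empty sum of generators of $D$. In particular, $u$ satisfies \eqref{eq:key}. The definition of $[s]$ gives $y^s=y[s]-[s-1]=[s+1]-y^{-1}[s]$, so
\[
p=yu-[s-1]w=[s+1]w-y^{-1}u.
\]
As $\ell$ vanishes on $C$, we get $\ell(p)=\ell(yu)>0$. By \eqref{eq:key} we can write $\ell(p)v=c+yu+y^{-1}u$ with $c\in C$. Therefore
\[
\ell(p)v+p=c+[s+1]w+yu\in X,\qquad \ell(p)v-p=c+[s-1]w+y^{-1}u\in X.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:criterion}.

\section{Positivity for the maximally unipotent \texorpdfstring{$\Sp(6)$}{Sp(6)} groups}\label{se:sp6}

We now deduce Theorem~\ref{thm:main} by checking (H1) and (H2) for the groups of Table~\ref{tab:thin}. Here $m=3$, so (H2) concerns the three series $P_{22}$, $P_{23}$, $P_{33}$.

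\subsection{Thinness of cases A-1 to A-14}\label{se:infinite}
In these cases $\varphi_1=0$ and $g_1=(1-t)^2$, so (H1) holds with $N=\infty$. Put
\[
K_j=\frac{1+t}{(1-t)\,g_j}.
\]
Summing geometric series, we find
\[
\sum_{k\geq1}(1-\cos k\varphi_j)\,t^{k-1}=\frac1{1-t}-\frac{\cos\varphi_j-t}{g_j}=(1-\cos\varphi_j)\,K_j.
\]
Hence $K_j\succeq0$ if $\varphi_j\neq0$; this is the positivity of the Fej\'er kernel. If $\varphi_j=0$, then $K_j=(1+t)/(1-t)^3\succeq0$ as well. Since $(1+t)^2-g_1=4t$ and $(1+t)^4-g_1g_2=4tg_2+d_2t(1+t)^2$, formula \eqref{eq:P} becomes
\[
P_{22}=\frac{4t^2K_2}{1-t^2},\qquad P_{23}=4t^2K_2K_3,\qquad P_{33}=\frac{4t^2K_3}{1-t^2}+d_2t^2K_2K_3.
\]
So (H2) holds, whatever the angles $\varphi_2$ and $\varphi_3$ are.

\subsection{Thinness of cases A-31, A-37 and A-38}\label{se:finite}
We use an observation that is valid for every $m$.

\begin{lem}\label{le:easy}
If $1/(g_1\cdots g_j)\succeq0$ for $2\leq j\leq m$, then \textup{(H2)} holds.
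\end{lem}

\begin{proof}
The polynomial $g_1\cdots g_{i-1}$ is a product of $2i-2$ factors $1+\omega t$ with $|\omega|=1$. Its coefficients are therefore at most those of $(1+t)^{2i-2}$. So the numerator in \eqref{eq:P} has non-negative coefficients.
\end{proof}

In cases A-31, A-37 and A-38 we have $\varphi_1=\pi/N$ and $g(-t)\,h(t)=1+t^N$, with
\[
(N,h)=(6,\,1),\qquad(7,\,1+t),\qquad(9,\,1+t^3)
\]
respectively. This gives (H1), and it shows that
\[
\frac1{g_1g_2g_3}\equiv h,\qquad\frac1{g_1g_2}\equiv hg_3\pmod{t^N}.
\]
In each case $\varphi_3>\pi/2$, so $g_3\succeq0$. Now Lemma~\ref{le:easy} gives (H2), and Theorem~\ref{thm:main} is proved.\qed

\section{Positivity for the Dwork family in \texorpdfstring{$\Sp(n)$}{Sp(n)}}\label{se:dwork}

In the setting of Theorem~\ref{thm:family} we have $\varphi_j=(2j-1)\pi/N$. The numbers $e^{\pm i\varphi_j}$ are distinct roots of $1+t^N$, so (H1) holds. For (H2) we follow the classical proof of the $q$-binomial theorem. Fix $1\leq j\leq m$, put $\omega=e^{i\pi/N}$, and write
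\[
H(t)=\frac1{g_1\cdots g_j}=\prod_{\substack{|r|<2j\\ r\text{ odd}}}\frac1{1-\omega^rt}=\sum_{k\geq0}h_kt^k.
\]
The product shows that $(1-\omega^{2j}t)H(\omega t)=(1-\omega^{-2j}t)H(\omega^{-1}t)$. Comparing coefficients, we get
\[
h_k\sin\frac{k\pi}N=h_{k-1}\sin\frac{(k+2j-1)\pi}N,\qquad h_0=1.
\]
Thus $h_k>0$ for $0\leq k\leq N-2j$, and $h_k=0$ for $N-2j<k<N$. So $H\succeq0$, and Theorem~\ref{thm:family} follows from Lemma~\ref{le:easy} and Theorem~\ref{thm:criterion}.

For $N=n+1$ we have $g=1+x+\cdots+x^n$, which is a product of cyclotomic polynomials. The last assertion of Theorem~\ref{thm:criterion} then gives Corollary~\ref{cor:dwork}.\qed

\section{Remarks on other cases}\label{se:other}

Condition (H1) is modelled on the parameters that appear in degree four in Filip's Hodge-theoretic work \cite{Filip}. Among the $40$ maximally unipotent groups of degree six, it singles out exactly those of Table~\ref{tab:thin}. Indeed, $N=\infty$ means that $\Phi_2^2$ divides $g$. For finite $N$ we need $N\geq6$ and $\deg\Phi_{2N}\leq6$, which leaves $N=6,7,9$, each with a single $g$. In view of \cite{bdss,BDN22}, (H1) therefore characterizes thinness among these $40$ groups.

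In higher degree, (H1) no longer implies (H2). For $g=\Phi_2^2\Phi_3^3$, the function $P_{24}$ has a double pole at $1$ and triple poles at $e^{\pm i\pi/3}$, so its coefficients cannot all be non-negative. Our criterion does not decide whether this group is thin.

Finally, the identity $v=z^m$ depends on the assumption $f=(x-1)^n$. We therefore do not reprove the secondary results of \cite{BDN} on groups without maximally unipotent monodromy. The three groups of that kind left open there have since been settled, by computer certificates, in \cite{RTTW}.

\end{document}
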